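\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\J}{\mathcal J}

\title{Lipschitz simple function germs via one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Ruas and Trivedi listed the Lipschitz simple complex function germs of corank at most $3$, and stated that a germ is Lipschitz modal exactly when it deforms to $J_{10}$. We give a short proof of both results, in which adjacency to $J_{10}$ and bi-Lipschitz triviality are read off the blow-up of the origin. The proof also corrects the classification in corank $4$, where a general germ turns out to be Lipschitz simple.
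\end{abstract}

\maketitle

\section{Introduction}

By Arnold's classification \cite{Arnold}, the holomorphic function germs that have no moduli under right equivalence are the $ADE$-singularities. Many moduli disappear when the changes of coordinates are only required to be bi-Lipschitz. For analytic sets all of them do (Mostowski \cite{Mostowski}), but Henry and Parusi\'nski \cite{HP} found one that survives in the family of functions $J_{10}$. Finer invariants in two variables were obtained later; see \cite{MPT,Nguyen}.

Nguyen, Ruas and Trivedi \cite{NRT} called a germ Lipschitz simple if only finitely many bi-Lipschitz classes occur near it. Their main result lists these germs in corank at most $3$, and they conclude that deforming to $J_{10}$ is the only obstruction to Lipschitz simplicity. Their proof, the only one we know, goes through Arnold's hierarchy class by class. The deformations to $J_{10}$ are constructed in five separate cases, and the non-adjacencies are taken from Brieskorn \cite{Brieskorn}. The remaining families are trivialized by means of weights (following Fernandes and Ruas \cite{FR}), Newton polyhedra, or a Gr\"obner basis computation. The normal forms are then separated using tangent cones \cite{Sampaio} and log canonical thresholds \cite{BF}.

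In this article we prove the $J_{10}$ criterion in every corank (Theorem \ref{thm_main}) and the classification in corank at most $3$ (Theorem \ref{thm_list}). One theorem gives all the adjacencies and non-adjacencies, and another gives all the trivializations.

Two statements of \cite{NRT} have to be corrected.\footnote{Our comments and numbered references concern the arXiv version of June 2018. We have not compared it with the journal version.} The family $T_{3,4,4}$ is missing from the final table there, evidently by oversight. More seriously, the assertion that all germs of corank at least $4$ are Lipschitz modal \cite[Theorem 8.7]{NRT} is false. The equation of a smooth cubic surface without Eckardt points is a counterexample. Theorem \ref{thm_four} determines all Lipschitz simple germs of corank at least $4$.

Section \ref{sec_arnold} states the classical results that we quote. In Section \ref{sec_moduli} we show that $J_{10}$ has bi-Lipschitz moduli in any number of variables. The idea, to compare the values of the function on two polar branches, is that of \cite{HP}, and our proof is a shortened form of \cite[Section 6]{NRT}.

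In Section \ref{sec_trivial} we solve the Thom--Levine equation locally on the blow-up, where the Lipschitz estimate is automatic. Trivializing a family after blowing up is an idea of Kuo \cite{Kuo}. The treatment of $Q_{11}$ in \cite{NRT}, with a homogeneous control function, is the part of that paper closest to ours.

The classification is carried out in Section \ref{sec_class}. Its key step, Theorem \ref{thm_closure}, describes the closure of $J_{10}$ by a condition on two quadratic forms. That this condition is closed follows from the compactness of a Grassmannian, and this replaces Brieskorn's theorem. The weights $(1,2,3,\dots,3)$ at the end of that proof come from \cite[Lemma 8.2]{NRT}. Arnold's list of non-simple germs is needed only to recognize the bi-Lipschitz classes of the normal forms, and his adjacency diagrams are not used. No result of \cite{NRT} is assumed.

All function germs are holomorphic. We write $a\lesssim b$ if $|a|\le C|b|$ for some constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$.

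\section{Preliminaries}\label{sec_prelim}

Let $\m_n$ be the ideal of germs $(\C^n,0)\to(\C,0)$. Germs $F,G\in\m_n$ are \emph{analytically} (resp.\ \emph{bi-Lipschitz}) \emph{equivalent} if $F=G\circ\varphi$ for a biholomorphic (resp.\ bi-Lipschitz) homeomorphism $\varphi$ of $(\C^n,0)$. Since $\|DF(q)\|=\limsup_{q'\to q}|F(q')-F(q)|/\|q'-q\|$, we then have
\begin{equation}\label{eq_grad}
\|DF(q)\|\sim\|DG(\varphi(q))\|.
\end{equation}

From now on $F\in\m_n^2$ has an isolated singularity, with Milnor number (or codimension) $\mu(F)$. Let $J^N=\m_n/\m_n^{N+1}$, where $N\ge6$ is so large that all jets near $j^NF$ are $N$-determined. The germ $F$ is \emph{Lipschitz simple} if some neighbourhood of $j^NF$ in $J^N$ meets only finitely many bi-Lipschitz classes, and \emph{Lipschitz modal} otherwise. It \emph{deforms to} a class of germs if there is a holomorphic family $F_t$ with $F_0=F$ and $F_t$ in that class for small $t\neq0$.

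By the splitting lemma, in suitable coordinates
\begin{equation}\label{eq_split}
F=f+z_1^2+\dots+z_{n-c}^2,\qquad f\in\m_c^3,
\end{equation}
where $c$ is the \emph{corank} of $F$. A bi-Lipschitz equivalence between the parts $f$ of two germs extends by the identity in $z$. We omit the squares from the tables of normal forms, and write $f_j$ for the homogeneous part of $f$ of degree $j$.

Let $M\to\C^c$ be the blow-up of the origin, with exceptional divisor $E=\mathbb P^{c-1}$. Given $p\in E$, choose linear coordinates $(y,x)\in\C\times\C^{c-1}$ in which $p$ is the $y$-axis. The \emph{chart at $p$} is given by $(y,x)=(u,uv)$. For $f\in\m_c^m$ put
\begin{equation}\label{eq_g}
g(u,v)=u^{-m}f(u,uv)=f_m(1,v)+uf_{m+1}(1,v)+\cdots.
\end{equation}
We denote by $V_m(f)$ the divisor $\{g=0\}$ in $M$, and put $Y_m(f)=\{f_m=0\}\subset E$. We only consider points of $E$, and singularities always refer to these equations, reduced or not. Thus a singular point of $V_m(f)$ is also singular on $Y_m(f)$. A \emph{node} is a singular point with non-degenerate quadratic part. A \emph{triple point} is a point where the equation vanishes to order at least $3$. An \emph{Eckardt point} of a cubic surface is a smooth point that is a triple point of the section by its tangent plane.

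\section{Classical results on normal forms}\label{sec_arnold}

The class $J_{10}$ consists of the germs analytically equivalent to
\begin{equation}\label{eq_J}
x^3+axy^4+by^6+z_1^2+\dots+z_{n-2}^2,\qquad 4a^3+27b^2\ne0.
\end{equation}
The following facts are due to Arnold; see \cite{Arnold} and \cite[Chapters 12 and 16]{AGV}.

\begin{thm}\label{thm_ADE}
{\rm(i)} The germ \eqref{eq_split} is of type $A_k$ if $c\le1$. If $c=2$, it is of type $D_k$ when $f_3$ is neither zero nor a cube, and of type $E_6$, $E_7$ or $E_8$ when $f_3=x^3$ and one of $y^4$, $xy^3$, $y^5$ occurs in $f$.

{\rm(ii)} Give $y,x,z_i$ the weights $1,2,3$. Adding terms of weight greater than $6$ to \eqref{eq_J} does not change its analytic class.
\end{thm}

By (ii), the germs in $J_{10}$ are $6$-determined. Their $N$-jets form a set $\J\subset J^N$ which is the image of an algebraic map, hence constructible. By curve selection, \emph{$F$ deforms to $J_{10}$ if and only if $j^NF\in\overline{\J}$.}

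The next theorem is used only in Lemma \ref{lem_rigid}. Let $d$ denote the largest order of an eigenvalue of the monodromy.

\begin{thm}\label{thm_top}
Suppose that $n\equiv3\pmod 4$.

{\rm(i)} The intersection form of the Milnor fibre is definite exactly for the $ADE$-singularities. For $A_k$, $D_k$, $E_6$, $E_7$, $E_8$ one has $d=k+1$, $2k-2$, $12$, $18$, $30$ respectively.

{\rm(ii)} Any other germ with $\mu\le14$ belongs either to a family $T_{p,q,r}$ with $\frac1p+\frac1q+\frac1r\le1$, whose monodromy has characteristic polynomial $(t^p-1)(t^q-1)(t^r-1)/(t-1)$, or to one of the following families.
\begin{center}\small
\begin{tabular}{c|l|l}
\hline
$\mu$ & Families & Values of $d$\\ \hline
$10$ & $Q_{10}$ & $24$\\
$11$ & $Z_{11},\ Q_{11},\ S_{11}$ & $30,\ 18,\ 16$\\
$12$ & $E_{12},\ Z_{12},\ W_{12},\ Q_{12},\ S_{12},\ U_{12}$ & $42,\ 22,\ 20,\ 15,\ 13,\ 12$\\
$13$ & $E_{13},\ Z_{13},\ W_{13}$ & $30,\ 18,\ 16$\\
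$14$ & $E_{14},\ Q_{2,0},\ S_{1,0},\ U_{1,0}$ & $24,\ 12,\ 10,\ 9$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Here $P_8=T_{3,3,3}$, $X_9=T_{2,4,4}$ and $J_{10}=T_{2,3,6}$. For (i), where $d$ is the Coxeter number, see \cite{Durfee}. The list in (ii) is in \cite{Arnold} and \cite[Chapter 15]{AGV}, and the eigenvalues are given by the formulas of \cite{MO,Varchenko}. (In three variables, each tabulated family is semi-quasihomogeneous of degree $d$, with integer weights whose sum is $d-1$.)

\section{Bi-Lipschitz moduli in $J_{10}$}\label{sec_moduli}

For $b\neq\pm2$ let $G_b=x^3-3xy^4+by^6+\sum z_i^2$.

\begin{lem}\label{lem_HP}
If $G_b$ and $G_{b'}$ are bi-Lipschitz equivalent, then $b'=\pm b$.
\end{lem}

\begin{proof}
Let $G_b=G_{b'}\circ\varphi$. At the points $p_\pm=(\pm s^2,s,0)$, with $s>0$ small, we have $G_b(p_\pm)=(b\mp2)s^6$ and $\|DG_b(p_\pm)\|\lesssim s^5$. Their images $q_\pm=\varphi(p_\pm)=(x_\pm,y_\pm,z_\pm)$ satisfy $\|q_\pm\|\sim s$ and $\|q_+-q_-\|\lesssim s^2$. By \eqref{eq_grad},
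\[
|x_\pm^2-y_\pm^4|\lesssim s^5,\qquad \|z_\pm\|\lesssim s^5.
\]
Hence $x_\pm\lesssim s^2$, so $y_\pm\sim s$ and $y_+/y_-\to1$. Along some sequence $s\to0$ we also have $x_\pm/y_\pm^2\to\epsilon_\pm\in\{1,-1\}$. Therefore
\[
\frac{b-2}{b+2}=\frac{G_{b'}(q_+)}{G_{b'}(q_-)}\longrightarrow\frac{b'-2\epsilon_+}{b'-2\epsilon_-}.
\]
The left side is not $1$. So $\epsilon_-=-\epsilon_+$, and $b'=\epsilon_+b$.
\end{proof}

\begin{cor}\label{cor_modal}
A germ that deforms to $J_{10}$ is Lipschitz modal.
\end{cor}

\begin{proof}
Any open neighbourhood of its jet contains a jet that has the form \eqref{eq_J} in some coordinates. Move $(a,b)$ slightly, with $a\neq0$, and rescale $y$. This shows that the neighbourhood meets the class of $G_b$ for infinitely many $b$.
\end{proof}

\section{Bi-Lipschitz determinacy on the blow-up}\label{sec_trivial}

Let $f,h\in\m_c^m$. In this section $g(u,v,t)$ is the function \eqref{eq_g} associated with $f+th$, and $\partial_vg$ stands for the list of its derivatives in $v_1,\dots,v_{c-1}$.

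\begin{lem}\label{lem_TL}
Let $U\subset\C$ be open and connected. Suppose that, in the local ring of $M\times U$ at each point of $E\times U$,
\[
\partial_tg\in I:=(mg+u\partial_ug,\ \partial_vg).
\]
Then the germs $f+th$, $t\in U$, are bi-Lipschitz equivalent.
\end{lem}

\begin{proof}
The fields $u\partial_u$ and $\partial_{v_i}$ are the lifts of the linear vector fields $y\partial_y+\sum x_i\partial_{x_i}$ and $y\partial_{x_i}$. Applied to $u^mg$, they give $u^m$ times the generators of $I$. Fix a basis $\{L_j\}$ of the linear vector fields on $\C^c$. Since $h=u^m\partial_tg$, near each point of $E\times U$ we can write
\[
h=\sum_j a_j\,L_j(f+th)
\]
with $a_j$ holomorphic on an open subset of $M\times U$. A partition of unity gives the same identity on a neighbourhood of $E\times U$, with $a_j$ of class $C^\infty$.

Let $t$ run along a smooth path $t(\tau)$, $0\le\tau\le1$, in $U$, and regard $a_j$ as a function of $q\in\C^c\setminus\{0\}$ near $0$. Where $v$ is bounded, the derivatives of $u=y$ and $v=x/y$ are $\lesssim1/\|q\|$. As $E$ is compact, we get $a_j\lesssim1$ and $\|Da_j\|\lesssim1/\|q\|$. So $\xi_t=\sum a_jL_j$ has bounded derivative and, extended by $\xi_t(0)=0$, is Lipschitz uniformly in $\tau$. The flow of $-t'(\tau)\xi_{t(\tau)}$ fixes $0$ and is bi-Lipschitz by Gronwall's inequality. The function $f+t(\tau)h$ is constant along its trajectories.
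\end{proof}

\begin{thm}\label{thm_trivial}
Let $f,f'\in\m_c^m$. Suppose that $Y_m(f)$ and $Y_m(f')$ have the same finite singular set $\Sigma$, and that at each point of $\Sigma$ the divisors $V_m(f)$ and $V_m(f')$ are both smooth or both have a node. Suppose also that either
\begin{itemize}
\item[(a)] $f_m=f'_m$, and the singularities of $Y_m(f)$ are of type $A_k$ (for various $k$); or
\item[(b)] the singularities of $Y_m(f)$ and $Y_m(f')$, if any, are nodes.
\end{itemize}
Then $f$ and $f'$ are bi-Lipschitz equivalent.
\end{thm}

\begin{proof}
Put $h=f'-f$. Let $U$ be the set of $t$ for which the pair $f$, $f+th$ satisfies the same hypotheses. It is constructible and contains $0$ and $1$. It is also open: the vanishing conditions at $\Sigma$ are linear and so hold for all $t$, the other conditions are open, and no new singular point can appear near a node. Thus $\C\setminus U$ is finite and $U$ is connected.

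We check the condition of Lemma \ref{lem_TL} at $(p,t_0)\in E\times U$. If $p\notin\Sigma$, then $I$ is the unit ideal. Let $p\in\Sigma$, and put $\n=(u,v)$ and $g_0=g|_{u=0}$. In case (a), $u$ divides $\partial_tg$.

\emph{Suppose that $V_m(f)$ is smooth at $p$.} Then $g=g_0+u\epsilon$ with $\epsilon$ a unit. We have $g_0\in\n\cdot(\partial_vg_0)$. In case (a) this is Euler's identity for $v_1^{k+1}+v_2^2+\cdots$, and in case (b) it holds because $(\partial_vg_0)=(v)$. Since $\partial_vg_0\equiv\partial_vg$ modulo $u$, it follows that $g_0\in u\n+(\partial_vg)$. So
\[
mg+u\partial_ug=mg_0+u\big((m+1)\epsilon+u\partial_u\epsilon\big)
\]
is $u$ times a unit modulo $(\partial_vg)$, and $I=(u,\partial_vg_0)$. This settles case (a). In case (b), $I=\n$ contains $\partial_tg$.

\emph{Suppose that $V_m(f)$ has a node at $p$.} Put $s=\partial_ug$. Then $s,\partial_vg,t$ are local coordinates and $\n=(s,\partial_vg)$. Consider the surface $\Gamma=\{\partial_vg=0\}$, with coordinates $(s,t)$. For each $t$, the order of $u|_\Gamma$ in $s$ is
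\[
\dim\C\{u,v\}/(u,\partial_vg)=\mu(g_0)=k,
\]
where $k=1$ in case (b). So $u=\epsilon s^k$ on $\Gamma$, with $\epsilon$ a unit. On $\Gamma$ we also have $\partial g/\partial s=s\,\partial u/\partial s$, and $g=0$ when $s=0$. Hence, on $\Gamma$ and modulo $s^{k+2}$,
\[
g\equiv\frac{k}{k+1}\,\epsilon s^{k+1},\qquad mg+us\equiv\Big(\frac{mk}{k+1}+1\Big)\epsilon s^{k+1}.
\]
Thus $I=(s^{k+1},\partial_vg)$. This ideal contains $u\n$, and in case (b) it contains $\n^2$. Finally $\partial_tg\in\n^2$, and in case (a) $\partial_tg\in\n^2\cap(u)=u\n$.
\end{proof}

\section{The Lipschitz simple germs}\label{sec_class}

\subsection{Adjacency to $J_{10}$}
Given local coordinates $(y,x)\in\C\times\C^{n-1}$, give $y$ weight $1$ and every $x_i$ weight $2$. Let $O_j$ denote the ideal of germs of weight at least $j$, and put $w=(y^2,x)$. The weighted homogeneous polynomials of weights $2,3,4,5$ are those of the form $L(w)$, $yL(w)$, $A(w)$, $yB(w)$, where $L$ is a linear form and $A,B$ are quadratic forms on $\C^n$. We consider the condition
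\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
F\equiv A(w)+yB(w)\pmod{O_6},\\
\text{and $B$ vanishes on a $2$-dimensional subspace $P\subset\ker A$.}
\end{gathered}
\end{equation}
Here $\ker A$ is the kernel of the symmetric bilinear form $A(\cdot,\cdot)$.

\begin{lem}\label{lem_invariance}
For a given germ $F$, condition \eqref{star} depends only on the tangent line of the $y$-axis at $0$.
\end{lem}

\begin{proof}
Let $(y',x')$ be other coordinates with the same tangent line. Then $x$ has no linear term in $y'$, and $x'$ has none in $y$, so the ideals $O_j$ are the same in both systems. We can write
\[
y\equiv\lambda y'\pmod{O_2},\qquad w\equiv Cw'+y'C_1w'\pmod{O_4}
\]
with matrices $C,C_1$. The matrix $C$ is invertible, since both $w$ and $w'$ give bases of $O_2/O_3$. If \eqref{star} holds in $(y,x)$, then
\[
F\equiv A(Cw')+y'\big[\lambda B(Cw')+2A(Cw',C_1w')\big]\pmod{O_6}.
\]
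So it holds in $(y',x')$, with the plane $C^{-1}P$.
\end{proof}

\begin{thm}\label{thm_closure}
The germ $F$ deforms to $J_{10}$ if and only if \eqref{star} holds in some system of coordinates.
\end{thm}

\begin{proof}
Let $\mathcal Z\subset J^N$ be the set of jets that satisfy \eqref{star} in some coordinates. We show that $\mathcal Z=\overline\J$. By Lemma \ref{lem_invariance} it is enough to use unitary linear coordinates. The triples (jet, coordinates, $P$) satisfying \eqref{star} form a closed subset of $J^N\times\mathrm U(n)\times\mathrm{Gr}(2,n)$. The last two factors are compact, so $\mathcal Z$ is closed. The germ \eqref{eq_J} satisfies \eqref{star} with $A=\sum z_i^2$ and $B=0$. Hence $\overline\J\subset\mathcal Z$.

Conversely, let $F=A(w)+yB(w)+R$ satisfy \eqref{star}, with $R\in O_6$. Let $u$ be the first coordinate on $\C^n$, so that $u(w)=y^2$. We may replace $(A,B,P)$ by $(A\circ C,B\circ C,C^{-1}P)$ with $C$ arbitrarily close to the identity, because $\overline\J$ is closed. So we may assume that $u|_P\neq0$. Then there is a basis $u,\xi,\zeta_1,\dots,\zeta_{n-2}$ of the linear forms such that $P=\{\zeta=0\}$.

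Take $y$, $\tilde x=\xi(w)$, $z_i=\zeta_i(w)$ as new coordinates, and give them the weights $1,2,3$. Each entry of $w$ is a linear combination of $y^2,\tilde x,z_i$, so $R$ still has weight at least $6$. The same holds for $A(w)$, which is a quadratic form in $z$, and for $yB(w)$, since $B$ lies in the ideal $(\zeta)$. Thus $F$ has weight at least $6$.

Consider the part of weight $6$ of $F+s(\tilde x^3+y^6+\sum z_i^2)$. For large $s$ its quadratic form in $z$ is non-degenerate, and completing the squares leaves a cubic form in $(\tilde x,y^2)$ with distinct roots and a nonzero coefficient of $\tilde x^3$. These conditions are Zariski open, so they hold for all but finitely many $s$. For these $s$ the part of weight $6$ reduces to \eqref{eq_J} by a weighted homogeneous change of coordinates, and the germ lies in $J_{10}$ by Theorem \ref{thm_ADE}(ii). Letting $s\to0$ gives $j^NF\in\overline\J$.
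\end{proof}

\begin{cor}\label{cor_blowup}
Write $F$ as in \eqref{eq_split}, and put $V=V_3(f)$ and $Y=Y_3(f)$. Then $F$ does not deform to $J_{10}$ if and only if one of the following holds:
\begin{enumerate}
\item $c\le1$;
\item $c=2$ and $V$ has no triple point;
\item $c=3$, $V$ has at worst nodes, and $Y$ has no triple point;
\item $c=4$, $V$ is smooth, and $Y$ has at worst nodes and no Eckardt point.
\end{enumerate}
\end{cor}

\begin{proof}
If \eqref{star} holds, the $2$-jet of $F$ does not involve $y$. So the tangent to the $y$-axis lies in the kernel $\C^c$ of the Hessian and defines a point $p\in E$. By Lemma \ref{lem_invariance} we may test \eqref{star} in the coordinates $(y,x,z)$, where $(y,x)$ define the chart at $p$. Let $g^{(j)}$ be the homogeneous part of degree $j$ of \eqref{eq_g}, with $m=3$. From $f=y^3g(y,x/y)$ we get
\[
F\equiv g(0)\,y^3+\Big[y^2g^{(1)}(y^2,x)+\sum z_i^2\Big]+y\,g^{(2)}(y^2,x)\pmod{O_6}.
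\]
So \eqref{star} says that $p\in Y$ and that $g^{(2)}$ vanishes on a plane in $K=\ker(ug^{(1)})$. There are three possibilities:
\[
K=\begin{cases}
T_pM,\ \text{of dimension } c, &\text{if $V$ is singular at $p$;}\\
T_pE,\ \text{of dimension } c-1, &\text{if $V$ is smooth and $Y$ is singular at $p$;}\\
T_pY,\ \text{of dimension } c-2, &\text{if $Y$ is smooth at $p$.}
\end{cases}
\]
A quadratic form on $K$ vanishes on a plane if and only if $\dim K\ge4$, or $\dim K=3$ and the form is degenerate, or $\dim K=2$ and the form is zero. For $c\le4$ this gives (1)--(4). For $c\ge6$ every point of $Y$ satisfies \eqref{star}.

For $c=5$, choose a common zero $p\in\mathbb P^4$ of $f_3$ and its Hessian determinant. If $Y$ is singular at $p$, then $\dim K\ge4$. Otherwise we may write $f_3=y^2x_1+yq(x)+r(x)$. The Hessian determinant at $p$ is then $-4$ times that of $q|_{x_1=0}=g^{(2)}|_K$, so this form is degenerate. In both cases \eqref{star} holds.
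\end{proof}

When $f_3\ne0$, condition (2) is the classical description of the simple triple points of plane curves \cite[II.8]{BHPV}. The condition on $Y$ in (4) says exactly that \emph{no plane section of $Y$ has a triple point}. Indeed, the section by a plane $\Pi\ni p$ has a triple point at $p\in Y$ if and only if $g^{(1)}$ and $g^{(2)}$ vanish on $T_p\Pi$.

\subsection{Normal forms}
Tables \ref{table2} and \ref{table3} list some of Arnold's families. The \emph{Lipschitz normal form} of each is obtained by setting $a=1$.

\begin{table}[ht]
\caption{Corank at most $2$}\label{table2}
\small\centering
\begin{tabular}{|c|l|c|c|}
\hline
Name & Analytic normal form & $\mu$ & Multiplicities of the roots of $f_4$\\ \hline
$A_k$ & $x^{k+1}$ & $k\ge1$ &\\
$D_k$ & $x^2y+y^{k-1}$ & $k\ge4$ &\\
$E_6,E_7,E_8$ & $x^3+y^4$,\ \ $x^3+xy^3$,\ \ $x^3+y^5$ & $6,7,8$ &\\ \hline
$X_9$ & $x^4+y^4+ax^2y^2$,\ \ $a^2\ne4$ & $9$ & $1,1,1,1$\\
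$T_{2,4,5}$ & $x^4+y^5+ax^2y^2$,\ \ $a\ne0$ & $10$ & $2,1,1$\\
$T_{2,5,5}$ & $x^5+y^5+ax^2y^2$,\ \ $a\ne0$ & $11$ & $2,2$\\
$Z_{11}$ & $x^3y+y^5+axy^4$ & $11$ & $3,1$\\
$W_{12}$ & $x^4+y^5+ax^2y^3$ & $12$ & $4$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Corank $3$. The indices $p\le q\le r$ take the values $4$ and $5$, and $\nu$ is the number of indices equal to $5$.}\label{table3}
\small\centering
\begin{tabular}{|c|l|c|c|c|}
\hline
Name & Analytic normal form & $\mu$ & $\operatorname{Sing}Y_3$ & Nodes of $V_3$\\ \hline
$P_8$ & $x^3+y^3+z^3+axyz$,\ \ $a^3\ne-27$ & $8$ & $\emptyset$ & $0$\\
$T_{3,3,r}$ & $x^3+y^3+z^r+axyz$,\ \ $a\ne0$ & $r+5$ & $A_1$ & $\nu$\\
$T_{3,q,r}$ & $x^3+y^q+z^r+axyz$,\ \ $a\ne0$ & $q+r+2$ & $2A_1$ & $\nu$\\
$T_{p,q,r}$ & $x^p+y^q+z^r+axyz$,\ \ $a\ne0$ & $p+q+r-1$ & $3A_1$ & $\nu$\\
$Q_{10}$ & $x^3+y^4+yz^2+axy^3$ & $10$ & $A_2$ & $0$\\
$Q_{11}$ & $x^3+y^2z+xz^3+az^5$ & $11$ & $A_2$ & $1$\\
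$S_{11}$ & $x^4+y^2z+xz^2+ax^3z$ & $11$ & $A_3$ & $0$\\
$S_{12}$ & $x^2y+y^2z+xz^3+az^5$ & $12$ & $A_3$ & $1$\\ \hline
\end{tabular}
\end{table}

The singularities of $V_m$ are read from \eqref{eq_g}. In the last five rows of Table \ref{table2}, $f_5$ is nonzero at the multiple roots of $f_4$, so $V_4$ is smooth. In Table \ref{table3} the singular points of $Y_3$ are coordinate points. At each of them, either $f_4\neq0$ and $V_3$ is smooth, or $g$ begins with one of the non-degenerate forms $av_1v_2+u^2$ and $v_2^2+uv_1+au^2$. In particular, \emph{every germ in the tables satisfies one of the conditions {\rm(1)--(3)} of Corollary \ref{cor_blowup}.}

\begin{lem}\label{lem_finite}
Suppose that $F$ does not deform to $J_{10}$. If $c\le3$, then $F$ is bi-Lipschitz equivalent to one of the Lipschitz normal forms. If $c=4$, then $Y_3(f)$ has at most one node, and the number of nodes determines the bi-Lipschitz class of $F$.
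\end{lem}

\begin{proof}
We go through the cases of Corollary \ref{cor_blowup}.

\emph{Corank at most $1$, or corank $2$ with $f_3\ne0$.} If $c=2$ and $f_3=x^3$, the $2$-jet of $g$ at the point $x=0$ of $E$ comes from the monomials $y^4,xy^3,y^5$, so one of them occurs. Hence Theorem \ref{thm_ADE}(i) applies in all these cases, and $F$ is an $ADE$-singularity.

\emph{Corank $2$ with $f_3=0$.} Here $V_3=E+V_4$, so condition (2) means that $V_4$ is smooth. This forces $f_4\ne0$, as otherwise $V_4=E+V_5$ would be singular at a zero of $f_5$. If $f_4$ has four distinct roots, Theorem \ref{thm_trivial}(b) gives $X_9$. Otherwise $f_4$ has at most three roots, and their multiplicities determine it up to a linear change of coordinates. Theorem \ref{thm_trivial}(a) then gives one of the last four rows of Table \ref{table2}.

\emph{Corank $3$.} If $Y_3$ is smooth, Theorem \ref{thm_trivial}(b) gives $P_8$. In suitable linear coordinates, a singular plane cubic without triple points is one of
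\[
x^3+y^3+xyz,\quad x^3+xyz,\quad xyz,\quad x^3+yz^2,\quad y^2z+xz^2,
\]
with singularities $A_1$, $2A_1$, $3A_1$, $A_2$, $A_3$ respectively. Every permutation of its singular points is induced by a permutation of the coordinates that preserves the cubic. By Theorem \ref{thm_trivial}(a), the class of $f$ therefore depends only on the type of $Y_3$ and the number of nodes of $V_3$. All the possibilities occur in Table \ref{table3}.

\emph{Corank $4$.} Suppose that $Y_3$ is singular at both $[1:0:0:0]$ and $[0:1:0:0]$. After a linear change of $x_3,x_4$ we have $f_3\in\C x_1x_2x_4+(x_3,x_4)^2$. On the plane $x_4=0$ the cubic is then $x_3^2$ times a linear form and has a triple point, contrary to (4). So there is at most one node. Move it to a fixed point of $E$ and apply Theorem \ref{thm_trivial}(b).
\end{proof}

\begin{lem}\label{lem_rigid}
If $F$ is bi-Lipschitz equivalent to a germ $G$ in the tables, then $F$ belongs to the same family as $G$.
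\end{lem}

\begin{proof}
Add squares of new variables to both germs so that $n\equiv3\pmod4$. The equivalence maps a Milnor fibration of either germ in between two Milnor fibrations of the other. So it identifies the homology of the Milnor fibres, the monodromies and, up to sign, the intersection forms. In particular $F$ and $G$ have the same $\mu$ and $d$. By Theorem \ref{thm_top}(i), if one of them is an $ADE$-singularity then so is the other, and $(\mu,d)$ determines the type.

Otherwise $\mu\le14$, and Theorem \ref{thm_top}(ii) applies to $F$. If $G$ is of type $T$, then $d\le5$. So $F$ is also of type $T$, and the characteristic polynomial determines the indices. For the six remaining families of $G$ we have $d>\mu$, which is impossible in type $T$. Then $F$ appears in the table of Theorem \ref{thm_top}, where $(\mu,d)$ determines the family.
\end{proof}

\subsection{The classification}

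\begin{thm}\label{thm_main}
A germ $F\in\m_n^2$ with an isolated singularity is Lipschitz simple if and only if it does not deform to $J_{10}$.
\end{thm}

\begin{proof}
One direction is Corollary \ref{cor_modal}. Suppose that $j^NF\notin\overline\J$. Then the jets near $j^NF$ lie outside $\overline\J$ and have Milnor number at most $\mu(F)$. The non-singular ones form one class, and the others fall into finitely many classes by Lemma \ref{lem_finite}.
\end{proof}

\begin{thm}\label{thm_list}
The Lipschitz simple germs of corank at most $3$ are exactly the germs bi-Lipschitz equivalent to a Lipschitz normal form from Table \ref{table2} or Table \ref{table3}. No two of these normal forms are bi-Lipschitz equivalent.
\end{thm}

\begin{proof}
A Lipschitz simple germ of corank at most $3$ is equivalent to a normal form by Theorem \ref{thm_main} and Lemma \ref{lem_finite}. Conversely, a germ equivalent to a normal form has an isolated singularity by \eqref{eq_grad}, and lies in the same family by Lemma \ref{lem_rigid}. So it satisfies one of (1)--(3) in Corollary \ref{cor_blowup}, and is Lipschitz simple by Theorem \ref{thm_main}. The last assertion also follows from Lemma \ref{lem_rigid}.
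\end{proof}

\begin{thm}\label{thm_four}
Germs of corank at least $5$ are Lipschitz modal. A germ \eqref{eq_split} of corank $4$ is Lipschitz simple if and only if the cubic surface $f_3=0$ has no Eckardt point and either
\begin{itemize}
\item[(i)] it is smooth, or
\item[(ii)] its only singular point is a node at which $f_4\neq0$.
\end{itemize}
Both cases occur, and they give exactly two bi-Lipschitz classes.
\end{thm}

\begin{proof}
The criteria follow from Theorem \ref{thm_main}, Corollary \ref{cor_blowup} and Lemma \ref{lem_finite}, which also shows that each case gives at most one class. The inequality $\|DF(q)\|\gtrsim\|q\|^2$ holds in case (i) and fails in case (ii), so the classes differ by \eqref{eq_grad}.

It remains to show that both cases occur. Let $\mathcal E\subset\C^{20}$ be the set of cubic forms in four variables that have a plane section with a triple point. (This is the classical Eckardt locus; see for instance \cite{Keneshlou}.) The flags $p\in\Pi\subset\mathbb P^3$ form an irreducible projective variety of dimension $5$, and each flag imposes $6$ independent linear conditions. So $\mathcal E$ is closed and irreducible, of dimension at most $19$. Hence a general cubic form gives case (i).

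The set $\mathcal E$ contains the smooth cubic $x_1^3+x_2^3+x_3^3+x_4^3$, as the section $x_3+x_4=0$ shows. So $\mathcal E$ is not equal to the hypersurface of singular cubics and, being irreducible of dimension at most $19$, cannot contain it. A singular cubic outside $\mathcal E$ has just one singular point, a node, by the proof of Lemma \ref{lem_finite}. Add a quartic form that is nonzero there. Then $V_3$ is smooth, so the germ has an isolated singularity and gives case (ii).
\end{proof}

\begin{rem}
(1) The germ $x_1^3+x_2^3+x_3^3+x_4^3$ is Lipschitz modal, although by Theorem \ref{thm_trivial} it is bi-Lipschitz equivalent to the germs in case (i). So in corank $4$ Lipschitz simplicity is not a bi-Lipschitz invariant, and Theorem \ref{thm_four} cannot take the form of Theorem \ref{thm_list}.

(2) The error in \cite{NRT} lies in part (5) of the proof of Theorem 8.3, where the parameters $m,l$ of a linear substitution are chosen to cancel the unwanted terms of weights $4$ and $5$. In the notation used there, let $\alpha\in\C^2$ consist of the coefficients of $xz^2,wz^2$ after the substitution, and $\beta\in\C^2$ of those of $xyz,wyz$. After splitting, the coefficients of $z^4$ and $yz^3$ are nonzero multiples of $\alpha\cdot\alpha$ and $\alpha\cdot\beta$. Both vanish only if $\det(\alpha,\beta)=3(d-b)(2-ml)$ is zero. For a general cubic this means $ml=2$, and then the substitution is not invertible.
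\end{rem}

The Milnor number is upper semicontinuous, and the families in the tables have analytic modality at most $1$ \cite{Arnold}. So the remaining assertions of \cite[Corollary 8.8]{NRT} take the following form.

\begin{cor}
{\rm(1)} The least codimension of a Lipschitz modal germ is $10$, and it is attained by $J_{10}$.

{\rm(2)} The only Lipschitz simple germs of analytic modality at least $2$ are the germs of corank $4$ described in Theorem \ref{thm_four}.
\end{cor}

\end{document}
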